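\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\eps}{\varepsilon}

\title[On a Jackson inequality]{On a dimension-free Jackson inequality in $L^1$ and some optimal degree bounds for agnostic learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Jackson inequality in $L^1$ on every product probability space and on Gauss space. The distance from a function to the polynomials of degree $k$ is at most an absolute constant times its mean oscillation under noise of rate $1/k$. In particular a set of Gaussian surface area $\Gamma$ is approximated within $\eps$ in degree $O(\Gamma^2/\eps^2)$, and a halfspace on the discrete cube in degree $O(1/\eps^2)$. Both orders are optimal. This removes the logarithmic loss in the bounds of Feldman, Kothari and Vondr\'ak and of Pesenti, Slot and Wiedmer. We show that no linear approximation scheme can give the inequality. The proof shares an observation with work of D.~Li: against a function with a spectral gap, the low frequency part of a heat flow may be changed at will. We make this change in a cubic function of the flow.
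\end{abstract}

\maketitle

\section{Introduction}

This note is about polynomial approximation in $L^1$ in high dimension, a question which governs the complexity of agnostic learning. Let $(\Omega,\mu)=\prod_{j=1}^n(\Omega_j,\mu_j)$ be a product of probability spaces. The main example is the cube $\{-1,1\}^n$ with the uniform measure. Let $E_j$ denote integration in the variable $x_j$, and set
\begin{align*}
L=\sum_{j=1}^n (I-E_j),\qquad T_t=e^{-tL},\quad t\ge 0.
\end{align*}
If $X$ has law $\mu$, and $X_t$ is obtained from $X$ by resampling each coordinate independently with probability $1-e^{-t}$, then $T_tg(X)=\mathbb E[g(X_t)\mid X]$. Let $\cP_k$ be the linear span of the integrable functions which depend on at most $k$ coordinates. On the cube these are the polynomials of degree at most $k$. For real-valued $g\in L^1(\mu)$ put
\begin{align*}
\cE_k(g)=\inf_{P\in\cP_k}\|g-P\|_1,\qquad \omega(g,t)=\mathbb E\,|g(X)-g(X_t)|.
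\end{align*}
We ask whether the Jackson-type inequality
\begin{align}\label{J}
\cE_k(g)\le C\,\omega(g,1/k),\qquad k\ge1,
\end{align}
holds with an absolute constant $C$. Say that $f\in L^\infty(\mu)$ has \emph{spectral gap $k$} if $\int fP\,d\mu=0$ for all $P\in\cP_k$. By the Hahn--Banach theorem, \eqref{J} is equivalent to the frequency localized estimate
\begin{align}\label{Jdual}
\Bigl|\int_\Omega fg\,d\mu\Bigr|\le C\,\|f\|_\infty\,\omega(g,1/k)\qquad\text{for all $f$ with spectral gap $k$}.
\end{align}
The $L^2$ analogue of \eqref{J} follows at once from the spectral theorem. The difficulty in $L^1$ is that truncation of the spectrum is not bounded uniformly in $n$.

Interest in \eqref{J} comes from the theorem of Kalai, Klivans, Mansour and Servedio \cite{KKMS}. If $\cE_k(g)\le\eps$ for every $g$ in a class of Boolean functions on the cube or on Gauss space of dimension $n$, then $L^1$ regression learns the class agnostically, with excess error $O(\eps)$, in time $\mathrm{poly}(n^k,1/\eps)$. In the statistical query model the degree of $L^1$ approximation also gives lower bounds, see \cite{DFTWW,DKPZ}. For sets of Gaussian surface area $\Gamma$, Klivans, O'Donnell and Servedio \cite{KOS} passed through $L^2$ and obtained the degree $O(\Gamma^2/\eps^4)$. On the cube, Feldman, Kothari and Vondr\'ak \cite{FKV} did better by truncating $T_tg$ instead of $g$. Their argument gives
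\begin{align}\label{old}
\cE_k(g)\le \omega(g,t)+e^{-kt}\|g\|_2,\qquad t>0.
\end{align}
For an error $\eps$ this calls for $kt\approx\log(\|g\|_2/\eps)$. Recently Pesenti, Slot and Wiedmer \cite{PSW} carried \eqref{old} over to Gauss space and reached the degree $O(\Gamma^2\eps^{-2}\log(1/\eps))$; see also \cite[Theorem E.1]{TV}. The lower bound of Diakonikolas, Kane, Pittas and Zarifis \cite{DKPZ} is of order $\Gamma^2/\eps^2$. On the Gaussian line the logarithm is known to be unnecessary, by Freud's theory of weighted approximation (see \cite{Lub}). We know of no earlier dimension-free bound without it.

Functions with a spectral gap on the cube have been studied in $L^p$, $1<p<\infty$, in connection with the heat smoothing conjecture of Mendel and Naor \cite{MN}; see \cite{HMO,EI}, and \cite{LV} for the fractional Laplacian and $p=1$. The estimate \eqref{Jdual} is a first order inequality at the endpoint $p=\infty$. We make no claim here about $1<p<\infty$.

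Our aim is to prove \eqref{J} in full generality, and so to close the logarithmic gap. We derive it from a decay estimate for a nonlinear function of the heat flow. Throughout the paper
\begin{align*}
\chi(u)=3u^2-2u^3.
\end{align*}

\begin{thm}[Nonlinear heat flow estimate]\label{thm_flow}
Let $k\ge1$ and let $f\in L^\infty(\mu)$ have spectral gap $k$. Then for every measurable set $A\subset\Omega$,
\begin{align}\label{flow}
\Bigl|\frac{d}{dt}\int_\Omega f\,\chi(T_t1_A)\,d\mu\Bigr|\le \frac7t\,e^{-kt/8}\,\omega(1_A,t)\,\|f\|_\infty,\qquad\forall\, t\ge 1/k.
\end{align}
\end{thm}

\begin{rem}
The point of \eqref{flow} is that the exponential factor comes together with the first power of $\omega$. For the linear flow $T_t1_A$, the Cauchy--Schwarz inequality gives exponential decay with $\omega^{1/2}$ in place of $\omega$. This mismatch is what produces the logarithm in the earlier bounds.
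\end{rem}

Integrating \eqref{flow} in time, and then over level sets, we obtain the Jackson inequality.

\begin{thm}[Jackson inequality in $L^1$]\label{thm_J}
On every product probability space, for all $k\ge1$ and $g\in L^1(\mu)$,
\begin{align}\label{main}
\cE_k(g)\le 60\,\omega(g,1/k).
\end{align}
\end{thm}

\begin{rem}
Unlike \eqref{old}, the bound \eqref{main} involves no norm of $g$ other than the modulus itself, and the gain can be much larger than $\log(1/\eps)$. To approximate $1_A$ within $\eps\mu(A)$ by means of \eqref{old}, one needs $kt\ge\frac12\log(1/\mu(A))$. On the cube this factor can be of order $n$. In \eqref{main} it is absent.
\end{rem}

\begin{rem}\label{rem_sharp}
The two sides of \eqref{main} can be comparable for every $k$, over a whole range of sizes. Take the cube of dimension $n=k+1$, and integers $l\ge0$, $m\ge1$ with $l+m\le n$. Let $g$ take the value $g_i=(-1)^{\min\{\max\{i,l\},\,l+m\}}$ at the points with exactly $i$ negative coordinates. Then $g$ is the sign of a polynomial of degree $m$ in $x_1+\dots+x_n$. The function $x_1\cdots x_n$ has spectral gap $k$, so
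\begin{align*}
\cE_k(g)\ge\int g\,x_1\cdots x_n\,d\mu=2^{-n}\sum_{i=0}^k(-1)^i\binom ki(g_i-g_{i+1})=2^{-k}\sum_{i=l}^{l+m-1}\binom ki=:\beta.
\end{align*}
Flipping a given coordinate changes $g$ with probability $\beta$, whence $\omega(g,1/k)\le n\beta/k\le2\beta$. If $m\le\sqrt k$ and the range of summation is centered at $k/2$, then $\beta\ge cm/\sqrt k$. For $m=1$ the function $g$ is a halfspace.
\end{rem}

\begin{rem}\label{rem_linear}
The approximating polynomial cannot depend linearly on $g$. Fix $C$ and $k>2C$. Suppose that for every $n$ there is a linear map $R$ from functions on $\{-1,1\}^n$ into $\cP_k$ with $\|g-Rg\|_1\le C\omega(g,1/k)$ for all $g$. Averaging over the symmetries of the cube, we may assume that $R$ is convolution with a kernel
\begin{align*}
K=\sum_{|S|\le k}r_{|S|}\prod_{j\in S}x_j.
\end{align*}
Since $\omega(g,t)\le2\|g\|_1$, we have $\|K\|_1=\|R\|_{L^1\to L^1}\le1+2C$. Taking $g=x_1$ gives $|1-r_1|\le C/k<1/2$. By \eqref{hyper} below, $\|K\|_1\ge3^{-k}\|K\|_2\ge3^{-k}\sqrt n/2$. This is impossible for large $n$.
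\end{rem}

For $g:\Omega\to\{-1,1\}$ let $\NS_\delta(g)$ be the probability that the value of $g$ changes when each coordinate is resampled with probability $\delta$. Let $X^{(j)}$ be $X$ with only the $j$th coordinate resampled.

\begin{cor}\label{cor_prod}
Let the spaces $\Omega_j$ be finite and let $k\ge1$. Below $C$ is an absolute constant.
\begin{enumerate}
\item If $g:\Omega\to\{-1,1\}$, then $\cE_k(g)\le120\,\NS_{1/k}(g)$.
\item If $g=\operatorname{sgn}\bigl(\sum_jw_j(x_j)\bigr)$ with arbitrary $w_j:\Omega_j\to\mathbb R$, then $\cE_k(g)\le C/\sqrt k$. If $g$ is an intersection of $m\ge2$ halfspaces on the uniform cube, then $\cE_k(g)\le C\sqrt{(\log m)/k}$.
\item For every real $g$,
\begin{align*}
\cE_k(g)\le\frac{60}k\sum_{j=1}^n\mathbb E\,|g(X)-g(X^{(j)})|.
\end{align*}
In particular, if $g\ge0$ is $\alpha$-self-bounding, meaning that $\sum_j(g-\min_{x_j}g)\le\alpha g$, then $\cE_k(g)\le120\,\alpha\|g\|_1/k$.
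\item On the uniform cube, with $|\nabla g|^2=\sum_j(g-E_jg)^2$, every real $g$ satisfies
\begin{align*}
\cE_k(g)\le\frac{60\pi}{\sqrt k}\,\bigl\||\nabla g|\bigr\|_1.
\end{align*}
\end{enumerate}
\end{cor}

\begin{rem}
By (2), halfspaces on the cube are approximated in degree $O(1/\eps^2)$, and by \cite{KKMS} they are agnostically learnable in time $n^{O(1/\eps^2)}$. The degree is optimal by Remark \ref{rem_sharp}. Part (3) gives the degree $O(\alpha/\eps)$ for self-bounding functions with values in $[0,1]$, where \cite{FKV} has $O(\frac\alpha\eps\log\frac1\eps)$. Part (4) extends the $L^1$ Poincar\'e inequality of the cube \cite{BL} from constants to polynomials of any degree, with the gain $k^{-1/2}$.
\end{rem}

Let us describe how the proof works. One step resembles the idea behind Li's proof \cite{Li} of the frequency localized Bernstein inequality. If $f$ has a spectral gap, then whatever the heat flow does below the gap is invisible to $f$, and one may replace it by something more convenient. Li perturbs the L\'evy kernel near frequency zero in such a way that it stays positive, and its $L^1$ norm can then be read off. By Remark \ref{rem_linear}, a change of kernel cannot give \eqref{J}. We use the same freedom on the time derivative of the flow instead. With $u=T_t1_A$,
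\begin{align*}
\partial_t\chi(u)=-6\,vw,\qquad v=u(1-u),\quad w=Lu.
\end{align*}
Positivity gives $0\le u\le1$, so $v\ge0$ and $\|v\|_1$ can be computed exactly. It follows that $v$ and $tw$ are \emph{both} of size $\omega^{1/2}$ in $L^2$. If $\Pi$ is the projection onto degree at most $k/2$, then $\Pi v\,\Pi w$ lies below the gap and may be subtracted from $vw$. The remainder is bounded in $L^1$ by products of $L^2$ norms, for which spectral truncation is harmless. It is left to show that the nonlinear term $v$ has an exponentially small spectral tail. This is Lemma \ref{lem_tail}, where the positivity of $T_t$ is used again.

Some ingredients have a history. The factorization $L^1=L^2\cdot L^2$ is classical in the theory of Hardy spaces. Kosov \cite{Kos} applied $L^2$ estimates to integer powers of polynomials in order to prove Markov--Bernstein inequalities. The cubic $\chi$ is the familiar iteration which turns an approximate idempotent into a better one \cite{McW}.

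The inequality passes to Gauss space. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $Z,Z'$ be independent with law $\gamma$. Denote by $\cE^\gamma_k(g)$ the distance in $L^1(\gamma)$ from $g$ to the polynomials of total degree at most $k$, and put
\begin{align*}
\omega^\gamma(g,t)=\mathbb E\,\bigl|g(Z)-g\bigl(e^{-t}Z+\sqrt{1-e^{-2t}}\,Z'\bigr)\bigr|.
\end{align*}
The Gaussian surface area of a Borel set $A$ is $\Gamma(A)=\liminf_{\delta\downarrow0}\gamma(A_\delta\setminus A)/\delta$, where $A_\delta=\{z:\operatorname{dist}(z,A)\le\delta\}$.

\begin{thm}[Jackson inequality, Gaussian case]\label{thm_G}
Let $d,k\ge1$. For every $g\in L^1(\gamma)$,
\begin{align}\label{G1}
\cE_k^\gamma(g)\le60\,\omega^\gamma(g,1/k).
\end{align}
For Lipschitz $g$ and Borel $A\subset\mathbb R^d$,
\begin{align}\label{G2}
\cE^\gamma_k(g)\le\frac{70}{\sqrt k}\int|\nabla g|\,d\gamma,\qquad \cE^\gamma_k(1_A)\le\frac{70\,\Gamma(A)}{\sqrt k}.
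\end{align}
Conversely, for every integer $1\le m\le\sqrt k$ there is a set $A\subset\mathbb R$ with
\begin{align}\label{G3}
\Gamma(A)\le m,\qquad\cE_k^\gamma(1_A)\ge\frac{m}{14\sqrt k}.
\end{align}
\end{thm}

A lower bound of the order \eqref{G3} is already in \cite{DKPZ}; we include a short proof for completeness. Together, \eqref{G2} and \eqref{G3} show that for $\Gamma\ge1$ and small $\eps$ the degree needed for the sets of surface area at most $\Gamma$ is $\Theta(\Gamma^2/\eps^2)$. Combining \eqref{G2} with the theorem of \cite{KKMS} quoted above, we get the following.

\begin{cor}[Agnostic learning in Gauss space]\label{cor_learn}
Let $d\ge2$, $\Gamma\ge1$ and $0<\eps<1$. Under Gaussian marginals, the subsets of $\mathbb R^d$ of surface area at most $\Gamma$ are agnostically learnable with excess error $\eps$ in time $d^{O(\Gamma^2/\eps^2)}$.
\end{cor}

\begin{rem}
Polynomial threshold functions of degree $m$ have surface area at most $m/\sqrt{2\pi}$ by a theorem of Kane \cite{K11}. They are therefore learnable in time $d^{O(m^2/\eps^2)}$. Up to a constant factor, the exponent agrees with that of the statistical query lower bound $d^{\Omega(m^2/\eps^2)}$ of \cite{DKPZ}.
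\end{rem}

\begin{rem}
In dual form, \eqref{G2} is a dimension-free estimate of Sturm--Hurwitz type. If $f\neq0$ is bounded and orthogonal in $L^2(\gamma)$ to the polynomials of degree at most $k$, then $\|f\|_1=2\int_{\{f>0\}}f\,d\gamma$, and so
\begin{align*}
\Gamma(\{f>0\})\ge\frac{\sqrt k}{140}\,\frac{\|f\|_1}{\|f\|_\infty}.
\end{align*}
\end{rem}

\subsubsection*{Notations}
All functions are real-valued, and $\langle g,h\rangle=\int gh\,d\mu$. For $J\subset\{1,\dots,n\}$ we write $E_J=\prod_{j\in J}E_j$ and $L_J=\sum_{j\in J}(I-E_j)$. Each $h\in L^2(\mu)$ has the orthogonal (Hoeffding) decomposition
\begin{align*}
h=\sum_{S\subset\{1,\dots,n\}}h_S,\qquad h_S=\prod_{j\in S}(I-E_j)\prod_{j\notin S}E_j\,h.
\end{align*}
The component $h_S$ depends only on the coordinates in $S$, and $L_Jh_S=|S\cap J|\,h_S$. In particular $e^{sL}h=\sum_Se^{s|S|}h_S$ is defined for every real $s$. If $J$ is a random set containing each index independently with probability $1-e^{-t}$, then
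\begin{align}\label{rep}
T_t=\mathbb E_J\,E_J,
\end{align}
where $\mathbb E_J$ is the expectation over $J$. Finally, a polynomial $P$ of degree at most $k$ on the uniform cube or on Gauss space satisfies
\begin{align}\label{hyper}
\|P\|_2\le3^k\|P\|_1.
\end{align}
This follows from the hypercontractive bound $\|P\|_4\le3^{k/2}\|P\|_2$ and H\"older's inequality; see \cite{OD}. We use \eqref{hyper} only for the lower bounds.

\section{Proof of main theorems}

The first lemma says that multiplication by a smoothed bounded function preserves exponential decay of the spectrum, at half the rate.

\begin{lem}\label{lem_prod}
Let $t>0$, $b\in L^\infty(\mu)$ and $h\in L^2(\mu)$. Then
\begin{align}\label{prod}
\bigl\|e^{tL/4}(h\,T_tb)\bigr\|_2\le\|b\|_\infty\,\|e^{tL/2}h\|_2.
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_prod}]
Put $\rho=e^{-t}$ and $\lambda=1+1/\rho$, and let $\phi\in L^2(\mu)$. By \eqref{rep},
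\begin{align*}
|\langle\phi,h\,T_tb\rangle|=\bigl|\mathbb E_J\langle E_J(\phi h),b\rangle\bigr|\le\|b\|_\infty\,\mathbb E_J\|E_J(\phi h)\|_1.
\end{align*}
When the coordinates outside $J$ are frozen, $L_J$ is self-adjoint in the remaining ones. Hence
\begin{align*}
E_J(\phi h)=E_J\bigl[(\lambda^{-L_J/2}\phi)(\lambda^{L_J/2}h)\bigr].
\end{align*}
By the Cauchy--Schwarz inequality, first on $\Omega$ and then in $J$,
\begin{align*}
\mathbb E_J\|E_J(\phi h)\|_1\le\bigl(\mathbb E_J\|\lambda^{-L_J/2}\phi\|_2^2\bigr)^{1/2}\bigl(\mathbb E_J\|\lambda^{L_J/2}h\|_2^2\bigr)^{1/2}.
\end{align*}
Now $\mathbb E_J\lambda^{\pm|S\cap J|}=(\rho+(1-\rho)\lambda^{\pm1})^{|S|}$, and our choice of $\lambda$ gives
\begin{align*}
\rho+(1-\rho)\lambda=\frac1\rho=e^t,\qquad\rho+\frac{1-\rho}\lambda=\frac{2\rho}{1+\rho}\le\sqrt\rho=e^{-t/2}.
\end{align*}
Therefore
\begin{align*}
|\langle\phi,h\,T_tb\rangle|\le\|b\|_\infty\,\|e^{-tL/4}\phi\|_2\,\|e^{tL/2}h\|_2.
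\end{align*}
The choice $\phi=e^{tL/2}(h\,T_tb)$ yields \eqref{prod}.
\end{proof}

Until the end of the proof of Theorem \ref{thm_flow} we fix a measurable set $A$ and write
\begin{align*}
a=1_A,\qquad u=T_ta,\qquad v=u(1-u),\qquad w=Lu,\qquad N(t)=\omega(a,t).
\end{align*}
Since $a$ takes only the values $0$ and $1$,
\begin{align}\label{N}
N(t)=\mathbb E\,(a(X)-a(X_t))^2=2\sum_S(1-e^{-t|S|})\,\|a_S\|_2^2.
\end{align}
Thus $N$ is concave with $N(0)=0$, and $N(t)/t$ is non-increasing.

Applied directly to $u\cdot u$, Lemma \ref{lem_prod} would bound the tail of $v$ by a multiple of $\|a\|_2$. We need the much smaller quantity $N(t)^{1/2}$, so we first take a difference in one coordinate.

\begin{lem}\label{lem_tail}
For every $t>0$,
\begin{align}\label{tail}
\sum_S|S|\,e^{t|S|/2}\,\|v_S\|_2^2\le\frac{N(t)}{2t}.
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_tail}]
Fix an index $j$. Let $L'$ and $T_t'$ be the generator and the semigroup on the product of the other $n-1$ spaces. For $y\in\Omega_j$, let $h^y$ be the function on that product obtained from $h$ by setting $x_j=y$.

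Let $y,z\in\Omega_j$. The Hoeffding components of $h^y-h^z$ are the functions $h_S^y-h_S^z$ with $S\ni j$, indexed by $S\setminus\{j\}$. Also $E_jh_S=0$ for such $S$. Consequently, for every real $s$,
\begin{align}\label{section}
\frac12\iint\|e^{sL'}(h^y-h^z)\|_2^2\,d\mu_j(y)\,d\mu_j(z)=\sum_{S\ni j}e^{2s(|S|-1)}\|h_S\|_2^2.
\end{align}

Set $\tilde a=e^{-t}a+(1-e^{-t})E_ja$. Then $0\le\tilde a\le1$ and $u^y=T_t'\tilde a^y$. Hence
\begin{align*}
v^y-v^z=(u^y-u^z)(1-u^y-u^z)=(u^y-u^z)\,T_t'b,\qquad b=1-\tilde a^y-\tilde a^z,
\end{align*}
and $|b|\le1$. Lemma \ref{lem_prod} in the other $n-1$ variables gives
\begin{align*}
\|e^{tL'/4}(v^y-v^z)\|_2\le\|e^{tL'/2}(u^y-u^z)\|_2.
\end{align*}
We square this, integrate in $y$ and $z$, apply \eqref{section} to both sides and sum over $j$. As $u_S=e^{-t|S|}a_S$, the result is
\begin{align*}
\sum_S|S|\,e^{t(|S|-1)/2}\|v_S\|_2^2\le\sum_S|S|\,e^{t(|S|-1)}e^{-2t|S|}\|a_S\|_2^2.
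\end{align*}
Multiplying by $e^{t/2}$ and using $xe^{-x}\le1-e^{-x}$ for $x\ge0$, we obtain
\begin{align*}
\sum_S|S|\,e^{t|S|/2}\|v_S\|_2^2\le\sum_S|S|\,e^{-t|S|}\|a_S\|_2^2\le\frac1t\sum_S(1-e^{-t|S|})\|a_S\|_2^2.
\end{align*}
By \eqref{N} this is \eqref{tail}.
\end{proof}

We can now prove the heat flow estimate.

\begin{proof}[Proof of Theorem \ref{thm_flow}]
The function $u=\sum_Se^{-t|S|}a_S$ is a finite sum with bounded $a_S$, so we may differentiate under the integral sign:
\begin{align*}
\frac d{dt}\langle f,\chi(u)\rangle=-6\,\langle f,vw\rangle.
\end{align*}
Let $\Pi h=\sum_{|S|\le k/2}h_S$. The product $\Pi v\,\Pi w$ belongs to $\cP_k$, so it is annihilated by $f$. Since
\begin{align*}
vw-\Pi v\,\Pi w=(v-\Pi v)\,w+\Pi v\,(w-\Pi w),
\end{align*}
and $\Pi$ is a contraction on $L^2$, we get
\begin{align}\label{split}
|\langle f,vw\rangle|\le\|f\|_\infty\bigl(\|v-\Pi v\|_2\,\|w\|_2+\|v\|_2\,\|w-\Pi w\|_2\bigr).
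\end{align}

We estimate the four norms for $t\ge1/k$. First, $0\le v\le1/4$ and $\int u\,d\mu=\int a\,d\mu=\|a\|_2^2$. Hence by \eqref{N},
\begin{align}\label{e1}
\|v\|_2^2\le\frac14\int v\,d\mu=\frac14\bigl(\|a\|_2^2-\|u\|_2^2\bigr)=\frac{N(2t)}8\le\frac{N(t)}4.
\end{align}
Next, only sets with $|S|>k/2$ contribute to $v-\Pi v$. So Lemma \ref{lem_tail} gives
\begin{align}\label{e2}
\|v-\Pi v\|_2^2\le\frac2k\,e^{-kt/4}\,\frac{N(t)}{2t}\le e^{-kt/4}N(t).
\end{align}
Finally, the inequality $x^2\le e^x-1$ for $x\ge0$ shows that
\begin{align*}
\|w_S\|_2^2=|S|^2e^{-2t|S|}\|a_S\|_2^2\le t^{-2}e^{-t|S|}(1-e^{-t|S|})\|a_S\|_2^2.
\end{align*}
Summing over all $S$, and over $|S|>k/2$, we find
\begin{align}\label{e3}
\|w\|_2^2\le\frac{N(t)}{2t^2},\qquad\|w-\Pi w\|_2^2\le e^{-kt/2}\,\frac{N(t)}{2t^2}.
\end{align}
Inserting \eqref{e1}--\eqref{e3} into \eqref{split}, we arrive at
\begin{align*}
6\,|\langle f,vw\rangle|\le\frac6{\sqrt2}\Bigl(e^{-kt/8}+\frac12e^{-kt/4}\Bigr)\frac{N(t)}t\,\|f\|_\infty\le\frac9{\sqrt2}\,e^{-kt/8}\,\frac{N(t)}t\,\|f\|_\infty.
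\end{align*}
Since $9/\sqrt2<7$, this proves \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_J}]
We prove the equivalent form \eqref{Jdual} with $C=60$. Let $f$ have spectral gap $k$ and $\|f\|_\infty\le1$. In particular $\int f\,d\mu=0$. Put $\tau=1/k$.

Suppose first that $g=a=1_A$. As $t\to\infty$, the function $\chi(T_ta)$ tends uniformly to a constant, so $\langle f,\chi(T_ta)\rangle\to0$. For $t\ge\tau$ we have $N(t)/t\le kN(\tau)$. Theorem \ref{thm_flow} therefore gives
\begin{align*}
|\langle f,\chi(T_\tau a)\rangle|\le7kN(\tau)\int_\tau^\infty e^{-kt/8}\,dt\le56\,N(\tau).
\end{align*}
On the other hand $\chi(a)=a$, and $|\chi'|\le2$ on $[0,1]$. By Jensen's inequality,
\begin{align*}
\|a-\chi(T_\tau a)\|_1\le2\,\|a-T_\tau a\|_1\le2N(\tau).
\end{align*}
Adding the two bounds, we conclude that
\begin{align}\label{ind}
|\langle f,1_A\rangle|\le60\,\omega(1_A,\tau).
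\end{align}

Now let $g\in L^1(\mu)$ be arbitrary. We have the pointwise identities
\begin{align*}
g=\int_{\mathbb R}\bigl(1_{\{g>s\}}-1_{(-\infty,0)}(s)\bigr)\,ds,\qquad
|g(x)-g(y)|=\int_{\mathbb R}\bigl|1_{\{g>s\}}(x)-1_{\{g>s\}}(y)\bigr|\,ds.
\end{align*}
The absolute value of the first integrand integrates to $|g|$, so Fubini's theorem applies. Since $f$ has mean zero, \eqref{ind} yields
\begin{align*}
|\langle f,g\rangle|=\Bigl|\int_{\mathbb R}\langle f,1_{\{g>s\}}\rangle\,ds\Bigr|\le60\int_{\mathbb R}\omega(1_{\{g>s\}},\tau)\,ds=60\,\omega(g,\tau).
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_prod}]
For (1), note that $\omega(g,t)=2\NS_{1-e^{-t}}(g)$, that $1-e^{-t}\le t$, and that
\begin{align*}
\NS_\delta(g)=\frac12\sum_S\bigl(1-(1-\delta)^{|S|}\bigr)\|g_S\|_2^2
\end{align*}
is non-decreasing in $\delta\in[0,1]$.

Part (2) follows from (1) and two known bounds. A function $\operatorname{sgn}(\sum_jw_j(x_j))$ on a finite product space has $\NS_\delta\le C\sqrt\delta$. This is due to Peres \cite{Per} on the cube and to Blais, O'Donnell and Wimmer \cite{BOW} in general. An intersection of $m\ge2$ halfspaces on the uniform cube has $\NS_\delta\le C\sqrt{\delta\log m}$, by Kane \cite{K14}.

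For (3), pass from $X$ to $X_t$ one coordinate at a time. Each intermediate point has law $\mu$, and the $j$th step resamples the $j$th coordinate with probability $1-e^{-t}\le t$. The triangle inequality gives
\begin{align*}
\omega(g,t)\le t\sum_j\mathbb E\,|g(X)-g(X^{(j)})|.
\end{align*}
By symmetry, the $j$th term equals $2\,\mathbb E\,(g(X)-g(X^{(j)}))_+$, which is at most $2\int(g-\min_{x_j}g)\,d\mu$. Both assertions now follow from \eqref{main}.

For (4) we use the inequality $\|h-\int h\,d\mu\|_1\le\frac\pi2\||\nabla h|\|_1$ of Ben Efraim and Lust-Piquard \cite{BL}, valid on every cube. Let $J$ be the set of resampled coordinates. Given $J$, the function $E_Jg$ takes the same value at $X$ and at $X_t$. Applying the inequality in the variables of $J$, and then Jensen's inequality in $J$, we get
\begin{align*}
\omega(g,t)\le2\,\mathbb E_J\|g-E_Jg\|_1\le\pi\,\mathbb E_J\Bigl\|\Bigl(\sum_{j\in J}(g-E_jg)^2\Bigr)^{1/2}\Bigr\|_1\le\pi\sqrt t\,\bigl\||\nabla g|\bigr\|_1.
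\end{align*}
It remains to take $t=1/k$ and apply \eqref{main}.
\end{proof}

For the Gaussian case we need the following standard consequence of the Maurey--Pisier rotation argument (compare \cite{Led}).

\begin{lem}\label{lem_rot}
If $g:\mathbb R^d\to\mathbb R$ is Lipschitz, then
\begin{align*}
\omega^\gamma(g,t)\le2\sqrt{t/\pi}\int|\nabla g|\,d\gamma,\qquad\forall\, t>0.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_rot}]
By mollification we may assume that $g$ is smooth. Put $Z_\theta=Z\cos\theta+Z'\sin\theta$. For each $\theta$, the vectors $Z_\theta$ and $\partial_\theta Z_\theta$ are independent and have law $\gamma$. Thus
\begin{align*}
\mathbb E\,|\partial_\theta\,g(Z_\theta)|=\sqrt{2/\pi}\int|\nabla g|\,d\gamma.
\end{align*}
Integrate over $0\le\theta\le\arccos(e^{-t})$, and use $\arccos(e^{-t})\le\sqrt{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_G}]
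Both sides of \eqref{G1} are continuous on $L^1(\gamma)$, so we may assume that $g$ is bounded and continuous. On the cube $\{-1,1\}^{d\times M}$ define
\begin{align*}
Y_M(x)=\Bigl(M^{-1/2}\sum_{l=1}^Mx_{il}\Bigr)_{1\le i\le d},\qquad g_M=g(Y_M).
\end{align*}
Take a best $L^1$ approximation to $g_M$ from $\cP_k$, and average it over the permutations within each row. This does not increase the error, and the average has the form $Q_M(Y_M)$ with $Q_M$ a polynomial of total degree at most $k$ on $\mathbb R^d$. Thus
\begin{align}\label{QM}
\mathbb E\,|g(Y_M)-Q_M(Y_M)|\le60\,\omega(g_M,1/k),\qquad\mathbb E\,|Q_M(Y_M)|\le2\|g\|_\infty.
\end{align}
The vectors $Y_M$ converge in law to $Z$, and their moments of each order are bounded. So whenever polynomials $R_M$ of degree at most $k$ converge to $R$ coefficientwise, and $h$ is bounded and continuous,
\begin{align}\label{CLT}
\mathbb E\,|h(Y_M)-R_M(Y_M)|\longrightarrow\mathbb E\,|h(Z)-R(Z)|.
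\end{align}
The same holds along subsequences.

The coefficients of $Q_M$ are bounded. Otherwise we could divide $Q_M$ by its largest coefficient and pass to a subsequence; then \eqref{QM} and \eqref{CLT} with $h=0$ would produce a non-zero polynomial $R$ with $\mathbb E|R(Z)|=0$. Hence $Q_M\to Q$ along a subsequence. By the central limit theorem, the pair $(Y_M(X),Y_M(X_t))$ converges in law to $(Z,e^{-t}Z+\sqrt{1-e^{-2t}}Z')$, so that $\omega(g_M,t)\to\omega^\gamma(g,t)$. Passing to the limit in \eqref{QM} gives $\|g-Q\|_{L^1(\gamma)}\le60\,\omega^\gamma(g,1/k)$. This proves \eqref{G1}.

The first bound in \eqref{G2} follows from \eqref{G1} and Lemma \ref{lem_rot}, since $120/\sqrt\pi<70$. For the second, assume that $A\neq\emptyset$ and $\Gamma(A)<\infty$, and put $g_\delta=(1-\operatorname{dist}(\cdot,A)/\delta)_+$. Then
\begin{align*}
\|g_\delta-1_A\|_{L^1(\gamma)}\le\gamma(A_\delta\setminus A),\qquad\int|\nabla g_\delta|\,d\gamma\le\frac{\gamma(A_\delta\setminus A)}\delta.
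\end{align*}
Apply the first bound to $g_\delta$, and let $\delta\downarrow0$ along a sequence which realizes $\Gamma(A)$.

It remains to prove \eqref{G3}. Let
\begin{align*}
\xi=\sqrt{40k},\qquad\phi(z)=\sin(\xi z),\qquad A=\bigcup_{i=0}^{m-1}\Bigl[\frac{2i\pi}\xi,\frac{(2i+1)\pi}\xi\Bigr].
\end{align*}
The set $A$ has $2m$ boundary points, so $\Gamma(A)\le2m/\sqrt{2\pi}\le m$. Since $m\le\sqrt k$ and $2\pi<\sqrt{40}$, we have $A\subset[0,1]$. Therefore
\begin{align*}
\int_A\phi\,d\gamma\ge m\cdot\frac2\xi\cdot\frac{e^{-1/2}}{\sqrt{2\pi}}\ge0.076\,\frac m{\sqrt k}.
\end{align*}
The $l$th coefficient of $\phi$ in the orthonormal Hermite basis has modulus at most $e^{-\xi^2/2}\xi^l/\sqrt{l!}$, and
\begin{align*}
e^{-\xi^2}\sum_{l\le k}\frac{\xi^{2l}}{l!}\le e^{-\xi^2}\,2^k\sum_{l\ge0}\frac{(\xi^2/2)^l}{l!}=2^ke^{-20k}.
\end{align*}
By \eqref{hyper}, every polynomial $P$ of degree at most $k$ thus satisfies
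\begin{align*}
\Bigl|\int\phi P\,d\gamma\Bigr|\le2^{k/2}e^{-10k}\,3^k\|P\|_1\le e^{-8k}\|P\|_1.
\end{align*}
If $\|P\|_1>2$, then $\|1_A-P\|_1>1$. If $\|P\|_1\le2$, then
\begin{align*}
\|1_A-P\|_1\ge\int\phi\,(1_A-P)\,d\gamma\ge0.076\,\frac m{\sqrt k}-2e^{-8k}\ge\frac m{14\sqrt k}.
\end{align*}
In both cases \eqref{G3} holds.
\end{proof}

\end{document}
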